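# The manifold-with-corners conjecture for augmented stability conditions, and its converse

Claude

*Autonomous unpublished manuscript*

**Abstract.** Halpern-Leistner and Robotis enlarged the quotient $\operatorname{Stab}(\mathcal C)/\mathbb C$ of the stability manifold to a space $\mathcal A\mathrm{Stab}(\mathcal C)$. They conjectured that it is a manifold with corners at admissible points, and proved this at the generic ones. We prove the conjecture at every admissible point, for an arbitrary stable dg-category $\mathcal C$. We also prove the converse: the admissible points are exactly those at which the closure of $\operatorname{Stab}(\mathcal C)/\mathbb C$ is locally compact.

The main tool is a gluing theorem that needs no Hom-vanishing. Stability conditions on an admissible subcategory and on its quotient glue whenever the gluing functor contracts mass, and the constant $1$ in this condition is optimal.

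## 1. Introduction

Let $\mathcal C$ be a stable dg-category, and let $K_0(\mathcal C)\to\Lambda$ be a rationally surjective map to a lattice of rank $n$. Bridgeland [Br] showed that central charges give local coordinates on the space $\operatorname{Stab}(\mathcal C)$ of stability conditions. In [HLR], Halpern-Leistner and Robotis embed $\operatorname{Stab}(\mathcal C)/\mathbb C$ in the space $\mathcal A\mathrm{Stab}(\mathcal C)$ of *augmented stability conditions*. A point $\sigma$ of this space consists of a tree with configurations of points in $\mathbb C$, thick subcategories $\mathcal C_{\le v}$ indexed by the terminal vertices, and stability conditions $\sigma_v$ on associated subquotients $\mathrm{gr}_v$.

At a *generic* point the $\mathcal C_{\le v}$ form a semiorthogonal decomposition. At other points some of them are nested, and crossing such a point mutates the decomposition. It is proved in [HLR, Thm. 6.7] that $\mathcal A\mathrm{Stab}(\mathcal C)$ is a manifold with corners at generic admissible points. The non-generic case is the manifold-with-corners conjecture [HLR, Conj. 2], the main problem left open there.

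This paper does three things.

1. It proves that conjecture, with no smoothness or properness assumption on $\mathcal C$.
2. It shows that admissibility is also necessary, and characterizes it in terms of the topology alone.
3. It gives a sharp gluing theorem for stability conditions along an admissible subcategory.

### Main results

A *stable basis* for $\sigma$ is a collection $P_1,\dots,P_n$ such that each $P_i$ lies in some $\mathcal C_{\le v(i)}$ and has stable image in $\mathrm{gr}_{v(i)}$, and the images with $v(i)=v$ form a basis of the rational lattice of $\mathrm{gr}_v$. The log-masses and average phases of the $P_i$ define a map $\ell$ from a neighborhood of $\sigma$ to $\mathcal A_n^{\mathbb R}$, a compact manifold with corners whose interior is $\mathbb C^n/\mathbb C$.

Roughly, $\sigma$ is *admissible* if it can be split into a semiorthogonal decomposition in every permitted order, the stability conditions can be glued along each of these, and the functors comparing two of them increase mass by at most a constant factor (Definition 4.4).

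**Theorem A.** *For any stable dg-category $\mathcal C$ and any $\sigma\in\mathcal A\mathrm{Stab}(\mathcal C)$, the following are equivalent.*

1. *$\sigma$ is admissible.*
2. *For some, or equivalently every, stable basis, $\ell$ maps an open neighborhood of $\sigma$ homeomorphically onto an open subset of $\mathcal A_n^{\mathbb R}$.*
3. *$\sigma$ lies in the closure of $\operatorname{Stab}(\mathcal C)/\mathbb C$, and has a compact neighborhood in that closure.*

The implication (1)$\Rightarrow$(2) is [HLR, Conj. 2]. Our definition of admissibility makes explicit one requirement that is not spelled out in [HLR]: the semiorthogonal decompositions must split $\Lambda_{\mathbb Q}$. This is automatic if $\Lambda_{\mathbb Q}=K_0(\mathcal C)_{\mathbb Q}$, or if $\mathcal C$ is smooth and proper and $\Lambda$ is its numerical Grothendieck group. For general $\Lambda$ the conjecture is false without it (Example 6.4).

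**Theorem B.** *The admissible points form an open subset of $\mathcal A\mathrm{Stab}(\mathcal C)$. It is canonically a smooth manifold with corners, with interior $\operatorname{Stab}(\mathcal C)/\mathbb C$ and with charts given by logarithms of the central charges of stable bases.*

For smooth and proper $\mathcal C$, a simplified conjecture [HLR, Conj. A] omits the bound on masses. That version is false, by Z. Li's counterexample to the mass-Hom bound [Li] together with [HLR, Prop. 6.4]. Theorem A determines exactly the points at which its conclusion holds.

### Gluing without Hom-vanishing

Let $\mathcal N\subset\mathcal C$ be admissible, with quotient functor $j^*:\mathcal C\to\mathcal C/\mathcal N$. Let $i^*$ be the left adjoint of the inclusion, $j_*$ the right adjoint of $j^*$, and $\Phi=i^*j_*$ the gluing functor.

**Theorem C** (= Theorem 3.1, simplified). *Let $\sigma_1=(Z_1,\mathcal P_1)$ and $\sigma_2=(Z_2,\mathcal P_2)$ be stability conditions on $\mathcal N$ and $\mathcal C/\mathcal N$. Suppose that $m_1(\Phi E)\le\kappa\, m_2(E)$ for all $E$, where $\kappa<1$, and put $\delta=\arcsin(\kappa)/\pi$. Then there is a unique stability condition on $\mathcal C$ with central charge $Z_1i^*+Z_2j^*$ that extends $\sigma_1$ and for which $j^*$ changes phases by at most $\delta$.*

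Both the threshold $\kappa<1$ and the value of $\delta$ are optimal (Example 6.3). If $\Phi$ is mass-bounded, the theorem glues $c\cdot\sigma_1$ to $\sigma_2$ for all $c$ in a left half-plane, whatever the imaginary part of $c$. This covers the region between the two mutated decompositions.

### The topology

Constructing stability conditions near $\sigma$ is half of the problem. One must also show that there are no others nearby. Convergence in $\mathcal A\mathrm{Stab}(\mathcal C)$ provides a well-behaved lift of each object of $\mathrm{gr}_v$, but says nothing directly about which objects of $\mathcal C$ are semistable.

To bridge this gap, we encode the Harder–Narasimhan (HN) filtration of an object by a function in $L^1(\mathbb R)$, its *profile*. Profiles are subadditive on triangles, and stability conditions with uniformly close profiles are close in Bridgeland's metric. It follows that a net converges to $\sigma$ exactly when it is asymptotic to the glued family (Theorem 4.6).

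### Related work

1. Gluing under Hom-vanishing conditions is due to Collins and Polishchuk [CP]. Strong gluing is from [HLJR], and the support property of glued stability conditions is studied in [EH]. Kawatani [Ka] deforms glued stability conditions for certain semiorthogonal decompositions.
2. Our construction starts from the gluing of t-structures in [BBD], and corrects the resulting slicing by a variant of Bridgeland's deformation argument [Br, §7]. It is close in spirit to the deformation of lax stability conditions away from a massless subcategory in [BPPW, Thm. 6.1].
3. The triangle inequality for mass is treated in [Ik], [HLR2] and [HKKP]. Profiles amount to the Cauchy–Crofton formula for HN polygons. Lemma 2.2 is a relative of the filtration inequality [HLR2, Thm. 6.1], with a constant independent of the length of the filtration.
4. Paths converging to admissible points occur in the noncommutative minimal model program [KRZ]. Robotis and Vilches [RV] construct boundary points for elliptic curves and K3 surfaces. These categories have no nontrivial admissible subcategories, so by Theorem A none of those points has a compact neighborhood.

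## 2. Preliminaries

### 2.1. Stability conditions and profiles

We write $[E]\in\Lambda$ for the class of $E$. All stability conditions satisfy the support property. For $\sigma=(Z,\mathcal P)$, the symbols $E_{>\theta}$, $E_{[a,b]}$ and so on denote HN truncations. The measure $\mathrm dm_E$ has an atom of size $|Z(F)|$ at the phase of each HN factor $F$ of $E$. Its total mass is $m(E)$ and its mean is $\phi(E)$. We put
$$\ell(E)=\log m(E)+\mathrm i\pi\phi(E),\qquad m^t(E)=\int e^{t\psi}\,\mathrm dm_E(\psi),\qquad \beta(E)=\frac{\pi}{m(E)}\int|\psi-\phi(E)|\,\mathrm dm_E(\psi).$$
Note that $|Z(E)e^{-\ell(E)}-1|\le\beta(E)$. The action of $c\in\mathbb C$ adds $c$ to $\ell$.

Bridgeland's metric $d$ is the supremum over nonzero objects of the differences of $\phi^+$, $\phi^-$ and $\log m$. It is finite on connected components. We write $\|W\|_\sigma$ for the supremum of $|W(E)|/|Z(E)|$ over semistable $E$. An exact functor is *mass-bounded* if it increases mass by at most a constant factor, and *bounded* if in addition it moves phases by a bounded amount. The letter $C$ denotes absolute constants, and $K$ denotes constants depending on fixed data.

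We use the following facts from [Br, Lemmas 6.1 and 6.4, Thm. 7.1, Prop. 8.1].

- **(B1)** Two slicings $\mathcal P,\mathcal P'$ are within distance $\delta$ if and only if $\mathcal P'(\phi)\subset\mathcal P[\phi-\delta,\phi+\delta]$ for all $\phi$.
- **(B2)** Stability conditions with the same central charge and with slicings at distance less than $1$ are equal.
- **(B3)** If $W\in\operatorname{Hom}(\Lambda,\mathbb C)$ and $\|W-Z\|_\sigma$ is below an absolute constant, then $W$ is the central charge of some $\tau$ with $d(\sigma,\tau)\le C\|W-Z\|_\sigma$.

**Definition 2.1** (Profile). Let $s_\phi(\theta)=\frac\pi2\sin\pi(\phi-\theta)$ for $\phi-1<\theta<\phi$, and $s_\phi(\theta)=0$ otherwise. The *profile* of $E$ is
$$h_E(\theta)=\int s_\phi(\theta)\,\mathrm dm_E(\phi)=\tfrac\pi2\,\Im\big(e^{-\mathrm i\pi\theta}Z(E_{(\theta,\theta+1]})\big).$$

Norms of profiles are $L^1$-norms. We have $\|h_E\|=m(E)$, $h_{E[1]}(\theta)=h_E(\theta-1)$ and $\|s_\phi-s_\psi\|\le\pi|\phi-\psi|$. For $0\le\eta\le1$,
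$$\int_{\phi-1}^{\phi-1+\eta}s_\phi=\int_{\phi-\eta}^{\phi}s_\phi=\sin^2(\pi\eta/2).\tag{2.1}$$
Direct computation also gives
$$\sum_{k\in\mathbb Z}(-1)^kh_E(\theta+k)=\tfrac\pi2\Im\big(e^{-\mathrm i\pi\theta}Z(E)\big),\qquad Z(E)=\tfrac{4\mathrm i}{\pi}\int e^{\mathrm i\pi\theta}h_E(\theta)\,\mathrm d\theta.\tag{2.2}$$

The function $\Im(e^{-\mathrm i\pi\theta}Z)$ is additive and nonnegative on the heart $\mathcal P(\theta,\theta+1]$. Hence, for a triangle $A\to E\to B$, the long exact cohomology sequence gives
$$h_E\le h_A+h_B.\tag{2.3}$$
Rotating the triangle gives $\|h_E-h_A\|\le2m(B)$ and $\|h_E-h_B\|\le2m(A)$. Since $m^t(E)$ is a positive constant times $\int e^{t\theta}h_E$, each $m^t$ is subadditive.

**Lemma 2.2** (Additivity). *Let $X$ have a filtration with factors $F_1,\dots,F_r$, listed from subobject to quotient. For any $\phi_1>\dots>\phi_r$ and $a_k\ge0$,*
$$\Big\|h_X-\sum_k a_ks_{\phi_k}\Big\|\le5\sum_k\|h_{F_k}-a_ks_{\phi_k}\|.$$

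*Proof.* Put $g=\sum a_ks_{\phi_k}$, $e_k=|h_{F_k}-a_ks_{\phi_k}|$ and $e=\sum e_k$. By (2.3), $h_X\le g+e$.

For a lower bound, fix $\theta$. Regroup the filtration into three steps $X_+,X_0,X_-$, built from the $F_k$ with $\phi_k>\theta+1$, with $\theta<\phi_k\le\theta+1$, and with $\phi_k\le\theta$. Then $X_0$ is an iterated extension of $X_-[-1]$, $X$ and $X_+[1]$, so
$$h_{X_0}(\theta)\le h_X(\theta)+e(\theta-1)+e(\theta+1).$$
Let $\tilde e(\theta)$ be the sum of $e_k(\theta+l)$ over all $l\in\mathbb Z$ and all $k$ occurring in $X_0$. For these $k$ we have $s_{\phi_k}(\theta+l)=0$ when $l\ne0$. The alternating sum in (2.2) is additive, so its value on $X_0$ is at least $g(\theta)-\tilde e(\theta)$. Its terms with nonzero index total at most $\tilde e(\theta)$. Hence $h_{X_0}(\theta)\ge g(\theta)-2\tilde e(\theta)$.

Each $k$ occurs in $X_0$ for $\theta$ in an interval of length one, so $\int\tilde e=\|e\|$. Integrating the two bounds proves the lemma. ∎

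**Lemma 2.3** (Rigidity). *For each $\eta\in(0,1)$ there is an $\epsilon>0$, independent of $\mathcal C$, such that*
$$\|h^\sigma_E-h^\tau_E\|\le\epsilon\, m_\sigma(E)\ \text{ for all }E\quad\Longrightarrow\quad d(\sigma,\tau)\le\eta.$$
*Conversely, $d(\sigma,\tau)\le\eta$ implies $\|h^\sigma_E-h^\tau_E\|\le C\eta\, m_\sigma(E)$ for all $E$.*

*Proof.* The converse is clear for $\sigma$-semistable $E$, and follows in general from Lemma 2.2.

For the first claim, the masses satisfy $|m_\tau-m_\sigma|\le\epsilon m_\sigma$. Let $A\to E$ be the top $\sigma$-HN factor of $E$, of phase $\psi$, and suppose that $\phi^+_\tau(E)\le\psi-\eta$. Then $A\to E$ factors through the $\tau$-truncation $A'=A^\tau_{\le\psi-\eta}$. Applying the $\sigma$-truncation $(-)_{\ge\psi}$ exhibits $A$ as a summand of $A'_{\ge\psi}$. Therefore
$$m_\sigma(A)\le m_\sigma(A')\le m_\tau(A')/(1-\epsilon).$$
On the other hand, $h^\sigma_A$ vanishes on $(-\infty,\psi-1]$. By (2.1),
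$$\sin^2(\pi\eta/2)\,m_\tau(A')\le\int_{-\infty}^{\psi-1}h^\tau_A\le\epsilon\, m_\sigma(A).$$
This is a contradiction once $\epsilon/(1-\epsilon)<\sin^2(\pi\eta/2)$. Thus $\phi^+_\sigma<\phi^+_\tau+\eta$, and dually $\phi^-_\sigma>\phi^-_\tau-\eta$. Now apply (B1). ∎

**Lemma 2.4.** *Let $F$ be an exact functor from a category with a stability condition to a category with a slicing. If $F$ changes phases by at most $\delta<1/2$, then $\ker F$ is closed under HN and Jordan–Hölder factors.*

*Proof.* Let $A\to E\to B$ be a triangle with $A\in\mathcal P(\ge\theta)$, $B\in\mathcal P(\le\theta)$ and $FE=0$. Then $FB\cong FA[1]$ has phases at most $\theta+\delta$ and at least $\theta+1-\delta$, so it vanishes. ∎

### 2.2. Recollements

Let $\mathcal N\subset\mathcal C$ be admissible. We write $i^*,i^!$ for the left and right adjoints of the inclusion, and $j_!,j_*$ for those of the quotient functor $j^*$. With $\Phi=i^*j_*$, there are triangles
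$$j_!j^*E\to E\to i^*E,\qquad i^!E\to E\to j_*j^*E,\qquad i^!E\to i^*E\to\Phi j^*E.$$
As in [HLR], $\langle\mathcal D_1,\mathcal D_2\rangle$ means that $\operatorname{Hom}(\mathcal D_2,\mathcal D_1)=0$.

**Lemma 2.5.** *Let $\mathcal P_1$ and $\mathcal P_2$ be slicings of $\mathcal N$ and $\mathcal C/\mathcal N$, or else semiorthogonal decompositions indexed by the same finite totally ordered set, with zero factors allowed. Then*
$$\mathcal G(\phi)=\{E:\ j^*E\in\mathcal P_2(\phi),\ i^*E\in\mathcal P_1(\ge\phi),\ i^!E\in\mathcal P_1(\le\phi)\}$$
*is a slicing, respectively a semiorthogonal decomposition, of $\mathcal C$. It restricts to $\mathcal P_1$, and $j^*$ commutes with its truncations.*

*Proof.* By [BBD, Thm. 1.4.10], the t-structures $(>\phi,\le\phi)$ on $\mathcal N$ and $\mathcal C/\mathcal N$ glue. The aisle is detected by $(j^*,i^*)$ and the coaisle by $(j^*,i^!)$. The truncation is computed by the triangles
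$$j_!(j^*E)_{>\phi}\to E\to Y,\qquad(i^!Y)_{>\phi}\to Y\to E_{\le\phi}.\tag{2.4}$$
The same holds for $(\ge\phi,<\phi)$. This gives the required Hom-vanishing.

To construct HN filtrations, induct on the number of HN factors of $j^*E$. If there are none, then $E\in\mathcal N$. Otherwise let $\phi$ be the largest phase of $j^*E$. Then $E_{>\phi}\in\mathcal P_1(>\phi)$, the cone of $E_{>\phi}\to E_{\ge\phi}$ lies in $\mathcal G(\phi)$, and the inductive hypothesis applies to $E_{<\phi}$. ∎

Given a semiorthogonal decomposition $\langle\mathcal D_v\rangle_{v\in T}$ and $J\subset T$, let $\mathcal D_J$ be the category generated by the $\mathcal D_v$ with $v\in J$. It is the common kernel of the other projection functors, so it is thick. All projection functors preserve it. The decomposition therefore descends to $\mathcal C/\mathcal D_J$, with factors $\mathcal D_v$ for $v\notin J$.

### 2.3. Augmented stability conditions

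We recall what we need from [HLR, §§3–5].

**Multi-scale lines.** A *multi-scale line* $\Sigma$ is a rooted tree with levels, together with a configuration of distinct points of $\mathbb C$ at each non-terminal vertex. The configuration is indexed by the children of the vertex, of which there are at least two. Configurations are taken up to translation, and up to a positive scaling common to each level. The terminal vertices form the lowest level $T$, and $T_b$ denotes the set of those below a vertex $b$.

Suppose neither of $u,v$ lies below the other. Then $\mathfrak p(u,v)\in S^1$ is the direction from the point leading to $u$ to the point leading to $v$, at the vertex where their paths to the root meet. We write
$$u\prec v\ \text{ if }\mathfrak p(u,v)=1,\qquad u\lhd v\ \text{ if }\Im\,\mathfrak p(u,v)>0.$$
Both are partial orders on $T$, and distinct elements are comparable for exactly one of them.

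**Decompositions.** A *multi-scale decomposition* consists of $\Sigma$ and thick subcategories $\mathcal C_{\le v}$, for $v\in T$, that generate $\mathcal C$. For any vertex $b$, the categories $\mathcal C_{\le b}$ and $\mathcal C_{<b}$ are generated by the $\mathcal C_{\le v}$ with $v\in T_b$ and with $v\prec b$ respectively. The axioms are as follows.

- These categories are thick, and $\mathrm{gr}_b=\mathcal C_{\le b}/\mathcal C_{<b}$ is nonzero.
- $\mathcal C_{\le u}\cap\mathcal C_{\le v}$ is generated by the $\mathcal C_{\le x}$ with $x\preceq u$ and $x\preceq v$.
- If $u\lhd v$, then $\operatorname{Hom}(\mathcal C_{\le v},\mathcal C_{\le u})=0$ in the quotient by this intersection.

The decomposition is *admissible* if $\mathcal C_{\le a}\subset\mathcal C_{\le b}$ is admissible whenever $a\prec b$ are children of the same vertex.

An *augmented stability condition* $\sigma$ adds elements $\sigma_v\in\operatorname{Stab}(\mathrm{gr}_v)/\mathbb C$ for $v\in T$, with respect to the corresponding subquotients $\Lambda_v$ of $\Lambda$. One requires a decomposition $\Lambda_{\mathbb Q}=\bigoplus M_v$ in which the classes of $\mathcal C_{\le v}$ span $\bigoplus_{u\preceq v}M_u$. We always fix lifts of the $\sigma_v$ to $\operatorname{Stab}(\mathrm{gr}_v)$. An object of $\mathcal C_{\le v}$ is *$\sigma$-(semi)stable* if its image in $\mathrm{gr}_v$ is. Each $\mathrm{gr}_b$ inherits an augmented stability condition $\mathrm{gr}_b\,\sigma$, called a *descendent*.

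**Cuts.** Our inductions use the recursive structure of [HLR, Constructions 3.9 and 3.10]. Suppose $|T|>1$. If the configuration at the root does not lie on a horizontal line, separate it by a horizontal line. This gives $T=T_1\sqcup T_2$ with $T_1\lhd T_2$. Otherwise separate it by a vertical line, which gives $T_1\prec T_2$.

Let $\mathcal C_1$ be generated by the $\mathcal C_{\le v}$ with $v\in T_1$, and let $\mathcal C_2=\mathcal C/\mathcal C_1$. Both inherit augmented stability conditions, with terminal sets $T_1$ and $T_2$ and with the same $\mathrm{gr}_v$ and $\sigma_v$. For a horizontal cut, $\mathcal C=\langle\mathcal C_1,\mathcal C_2\rangle$. If the decomposition is admissible, then so are those of the two pieces, and for a vertical cut $\mathcal C_1$ is an admissible subcategory. Every descendent is reached by repeated cuts.

**Coarsenings.** A *contraction* $f:\Sigma\to\Sigma'$ merges consecutive levels of the tree. We require that when $f(u)\ne f(v)$, each of the inequalities $\Re\,\mathfrak p(u,v)>0$ and $\Im\,\mathfrak p(u,v)>0$ persists for $f(u),f(v)$. In particular, $f(u)\prec f(v)$ implies $u\prec v$.

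Let $f^\dagger b'$ be the top vertex of $f^{-1}(b')$. The sets $T_{f^\dagger b'}$ with $b'$ terminal partition $T$. We call them *blocks*, and identify them with the terminal vertices of $\Sigma'$.

A *coarsening* along $f$ is a decomposition indexed by $\Sigma'$ with $\mathcal C'_{\le b'}\subset\mathcal C_{\le f^\dagger b'}$, inducing equivalences $\mathrm{gr}'_{b'}\simeq\mathrm{gr}_{f^\dagger b'}$ for all vertices $b'$. Coarsenings compose, and a coarsening is determined by its contraction [HLR, Lemmas 3.23 and 3.26].

**Marked lines.** A point of $\mathcal A_n^{\mathbb R}$ is a multi-scale line with $n$ marked points, distributed so that each terminal vertex carries a nonempty configuration in $\mathbb C$, taken up to translation. When each terminal vertex carries one marked point, we identify the point with $\Sigma$. We use the following facts from [HLR, §4].

- **(M1)** $\mathcal A_n^{\mathbb R}$ is a compact manifold with corners, with interior $\mathbb C^n/\mathbb C$. Near any point it has coordinates $|t_m|$, $t_m/|t_m|$ and some of the functions $z_{ij}$, where $w_j-w_i=z_{ij}/(t_1\cdots t_m)$ if $i$ and $j$ meet on level $m$. For $m\ge1$ the function $z_{ij}$ is nowhere zero, and one such function on each level equals $1$.
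- **(M2)** The line of any point near $x$ is a contraction of that of $x$. If $x_\alpha\to x$ with constant contraction $f$ of trees, then the part of $x_\alpha$ below $b'$ converges to the part of $x$ below $f^\dagger b'$.
- **(M3)** Adding or deleting marked points whose displacements from other marked points converge affects neither convergence nor the limiting line.

**The topology.** By [HLR, Thms. 5.6 and 5.16], $\mathcal A\mathrm{Stab}(\mathcal C)$ is Hausdorff, and the image of a net $\tau_\alpha\in\operatorname{Stab}(\mathcal C)$ converges to $\sigma$ exactly when there are $c^\alpha\in\mathbb C^T$ satisfying the following conditions.

- **(C1)** $c^\alpha\to\Sigma$ in $\mathcal A^{\mathbb R}_{|T|}$.
- **(C2)** For each $\sigma$-semistable $E\in\mathcal C_{\le v}$, we have $\ell_{\tau_\alpha}(E)-c^\alpha_v\to\ell_{\sigma_v}(E)$. Moreover, for each $t>0$, the $\tau_\alpha$-average $m(E)^{-1}\int\cosh\big(t(\psi-\phi(E))\big)\,\mathrm dm_E(\psi)$ tends to $1$.
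- **(C3)** There are $\epsilon_\alpha\to0$ such that every nonzero $E\in\mathrm{gr}_v$ has a lift to $\mathcal C_{\le v}$ whose values of $\phi^\pm$ and $\log m$ for $\tau_\alpha$ are within $\epsilon_\alpha$ of those of $E$ for $c^\alpha_v\cdot\sigma_v$.
- **(C4)** Each $\sigma_v$-stable object eventually has a $\tau_\alpha$-stable lift.

Note that (C2) implies $\beta_{\tau_\alpha}(E)\to0$. General nets are handled recursively [HLR, Lemmas 5.17 and 5.18].

- **(C5)** A net converges to $\sigma$ if and only if three conditions hold. It eventually consists of coarsenings of $\sigma$. Its lines, marked by one $\sigma$-stable object for each $v\in T$, converge to $\Sigma$. Along subnets with constant contraction of trees, the stability condition at each block converges to the corresponding descendent of $\sigma$.

For a coarsening $\tau$ of $\sigma$, the marked point $\ell_\tau(P_i)$ is computed in the graded category of the block containing $v(i)$. The map $\ell$ is continuous on the open set of coarsenings of $\sigma$.

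*Remark.* In [HLR, Def. 5.1], we understand continuity of $\ell^t$ at a point to be required of the objects that are $t$-well-placed at that point. This is how the definition is used in the proof of [HLR, Thm. 5.6]. The properties listed above are all that we use.

## 3. Gluing along an admissible subcategory

We keep the notation of §2.2. Let $\sigma_k=(Z_k,\mathcal P_k)$, for $k=1,2$, be stability conditions on $\mathcal N$ and $\mathcal C/\mathcal N$ with lattices $\Lambda_1$ and $\Lambda_2$. We give $\mathcal C$ the lattice $\Lambda_1\oplus\Lambda_2$ via $(i^*,j^*)$, and put $Z=Z_1i^*+Z_2j^*$. Only the part of $\Phi S$ above the phase of $S$ matters.

**Theorem 3.1.** *Suppose that $\kappa<1$, and that $m_1((\Phi S)_{>\phi})\le\kappa\, m_2(S)$ for all $\phi$ and all $S\in\mathcal P_2(\phi)$. Put $\delta=\arcsin(\kappa)/\pi$. There is a unique stability condition $\tau=(Z,\mathcal P)$ on $\mathcal C$ such that*
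$$\mathcal P_1(\phi)\subset\mathcal P(\phi),\qquad j^*\mathcal P(\phi)\subset\mathcal P_2[\phi-\delta,\phi+\delta].$$
*If $\kappa$ is below an absolute constant, then for all $E$*
$$\|h^\tau_E-h^{\sigma_1}_{i^*E}-h^{\sigma_2}_{j^*E}\|\le C\sqrt\kappa\;m_\tau(E).\tag{3.1}$$

The proof is at the end of the section. We first show that a slicing which is approximately compatible with a central charge can be corrected. Write $\Gamma I=\mathbb R_{>0}e^{\mathrm i\pi I}$.

**Lemma 3.2.** *Let $\mathcal G$ be a slicing, $Z\in\operatorname{Hom}(\Lambda,\mathbb C)$, and $0\le\delta<1/2$. Assume the following.*

1. *Every nonzero $E\in\mathcal G(\phi)$ has $Z(E)\in\Gamma[\phi-\delta,\phi+\delta]$ and $\|[E]\|\le K|Z(E)|$.*
2. *For each closed interval $I$ of length less than $1$, there is a real linear form $\nu$ on $\Lambda$ with $\nu(E)\ge\|[E]\|$ on $\mathcal G(I)$.*

*Then $Z$ is the central charge of a stability condition whose slicing is within $\delta$ of $\mathcal G$.*

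*Proof.* **Step 1: a t-structure for each $\theta$.** Put $y_\theta=\Im(e^{-\mathrm i\pi\theta}Z)$ and $\mathcal E=\mathcal G(\theta-\delta,\theta+\delta]$. Choose a heart $\mathcal H=\mathcal G(a,a+1]$ with $a<\theta-\delta$ and $\theta+\delta\le a+1$. By (1), $y_\theta>0$ on nonzero objects of $\mathcal H\cap\mathcal G(>\theta+\delta)$, and $y_\theta\le0$ on $\mathcal H\cap\mathcal G(\le\theta-\delta)$.

Let $\mathcal T_\theta\subset\mathcal H$ consist of the objects all of whose nonzero quotients have $y_\theta>0$. Let $\mathcal F_\theta$ consist of those all of whose subobjects have $y_\theta\le0$. These classes are orthogonal and closed under extensions, and they contain the two subcategories just mentioned. To see that they form a torsion pair, it is therefore enough to decompose $E\in\mathcal E$.

Call $A\subset E$ *strict* if $A$ and $E/A$ lie in $\mathcal E$. Any subobject $A$ can be made strict by replacing it with $A_{>\theta-\delta}$, and then with the preimage of $(E/A)_{>\theta+\delta}$. The first replacement does not decrease $y_\theta$, and the second increases it unless it does nothing. By (2), strict subobjects have finitely many classes. Hence $y_\theta$ attains its maximum over all subobjects at a strict one. Choose such an $A$ with $\nu(A)$ minimal.

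Then $E/A\in\mathcal F_\theta$. Suppose a proper subobject of $A$ were also a maximizer. The two replacements, carried out inside $A$, would give a strict maximizer with smaller $\nu$. So $A\in\mathcal T_\theta$.

Tilting gives a t-structure $(\mathcal U_\theta,\mathcal V_\theta)$ with $\mathcal G(>\theta+\delta)\subset\mathcal U_\theta\subset\mathcal G(>\theta-\delta)$. It is independent of $a$, because membership of $E\in\mathcal E$ in $\mathcal F_\theta$ can be tested on strict subobjects. Also $\mathcal U_{\theta+1}=\mathcal U_\theta[1]$.

**Step 2: an estimate.** Let $0\ne E\in\mathcal F_\theta\cap\mathcal G(\ge\theta-\delta)$ have $\mathcal G$-factors $F_k$, of phases $\theta+\delta\ge\phi_1>\dots>\phi_r\ge\theta-\delta$. We claim that
$$Z(E)\in\Gamma[\theta-2\delta,\theta]\quad\text{and}\quad|Z(E)|\ge\gamma\sum_k|Z(F_k)|,$$
with $\gamma>0$ depending only on $\delta$.

Put $z_k=Z(F_1)+\dots+Z(F_k)$. By induction, $z_k\in\Gamma[\phi_k-\delta,\theta]$. Indeed, $z_{k-1}$ and $Z(F_k)$ lie in the convex cone $\Gamma[\phi_k-\delta,\phi_k+\delta]$, and $y_\theta(z_k)\le0$. This proves the first assertion.

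For the second, cut $[\theta-\delta,\theta+\delta]$ into intervals of length at most $\frac12-\delta$. If $\phi_k,\dots,\phi_l$ lie in one of them, then $z_{k-1},Z(F_k),\dots,Z(F_l)$ lie in a cone of angle at most $\pi(\frac12+\delta)<\pi$. So $|z_l|$ is at least a fixed positive multiple of the sum of their absolute values. Iterate over the intervals.

**Step 3: the slicing.** Let $\theta'\le\theta$ be close enough that one heart $\mathcal H$ serves for both. The image of a morphism from $\mathcal T_\theta$ to $\mathcal F_{\theta'}$ lies in $\mathcal T_\theta\cap\mathcal F_{\theta'}$. If it were nonzero, Step 2 would give it $y_\theta\le0$, which is absurd. So $\mathcal U_\theta$ decreases as $\theta$ increases. Put
$$\mathcal P(\phi)=\bigcap_{\theta<\phi}\mathcal U_\theta\cap\bigcap_{\theta>\phi}\mathcal V_\theta\ \subset\ \mathcal G[\phi-\delta,\phi+\delta].$$
The Hom-vanishing axiom is clear.

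It suffices to construct HN filtrations for $E\in\mathcal U_{\theta'}\cap\mathcal V_\theta$ with $\theta-\theta'+2\delta<1$. If $E$ lies in no $\mathcal P(\phi)$, then some intermediate t-structure splits it into two nonzero objects of $\mathcal U_{\theta'}\cap\mathcal V_\theta$. By (2), this lowers $\nu$ by at least a fixed amount. Induction gives a filtration with semistable factors of weakly decreasing phase, and we merge factors of equal phase.

Finally, a nonzero $E\in\mathcal P(\phi)$ has $E\in\mathcal F_\phi$ and $y_\phi(E)\ge0$, by continuity in $\theta$. Step 2 then shows that $Z(E)$ has phase $\phi$, and together with (1) it gives the support property. ∎

From now on, $\mathcal G$ is the slicing glued from $\mathcal P_1$ and $\mathcal P_2$ in Lemma 2.5, and $\mathbf m(E)=m_1(i^*E)+m_2(j^*E)$.

**Lemma 3.3.** *Under the hypotheses of Theorem 3.1, every nonzero $E\in\mathcal G(\phi)$ satisfies $Z(E)\in\Gamma[\phi-\delta,\phi+\delta]$ and*
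$$\frac{1-\kappa}{1+\kappa}\,\mathbf m(E)\le\Re\big(e^{-\mathrm i\pi\phi}Z(E)\big)\le\mathbf m(E),\qquad\|h^{\sigma_1}_{i^*E}-m_1(i^*E)\,s_\phi\|\le\pi\sqrt\kappa\;\mathbf m(E).$$

*Proof.* Rotate so that $\phi=0$. Put $A=i^*E$, $M=(\Phi j^*E)_{>0}$ and $r=m_2(j^*E)$. Then $Z(E)=r+Z_1(A)$ and $m_1(M)\le\kappa r$. Since $i^!E$ has phases at most $0$, the triangle $i^!E\to A\to\Phi j^*E$ gives
$$h_A\le h_M\quad\text{on }[0,\infty).$$

The phases of $A$ are nonnegative, so $h_A$ vanishes on $(-\infty,-1]$. For $\theta\in[0,1]$, formula (2.2) therefore gives
$$\Im\big(e^{-\mathrm i\pi\theta}Z_1(A)\big)\le\tfrac2\pi\sum_{k\ge0}h_M(\theta+k)\le\kappa r.$$
Hence $\Im(e^{-\mathrm i\pi\theta}Z(E))\le(\kappa-\sin\pi\theta)r$. Taking $\theta=\frac12$ gives $\Re Z(E)\ge(1-\kappa)r$.

Next, integrating $h_A\le h_M$ over $[0,\infty)$ and using (2.1) gives
$$\int\sin^2\big(\tfrac\pi2\min(\psi,1)\big)\,\mathrm dm_A(\psi)\le\kappa r.\tag{3.2}$$
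It follows that $m_1(A)-\Re Z_1(A)\le2\kappa r$, so $\mathbf m(E)\le\Re Z(E)+2\kappa r$. This proves the bounds on $\Re Z(E)$, and in particular $\Re Z(E)>0$. Taking $\theta=\delta$ and $\theta=1-\delta$ above now gives $Z(E)\in\Gamma[-\delta,\delta]$.

Lastly, $\|s_\psi-s_0\|\le\pi\sin(\frac\pi2\min(\psi,1))$ for $\psi\ge0$. The final estimate follows from (3.2) and the Cauchy–Schwarz inequality. ∎

*Proof of Theorem 3.1.* The support properties of $\sigma_1$ and $\sigma_2$ give $\|[E]\|\le K\mathbf m(E)$. So Lemma 3.3 verifies hypothesis (1) of Lemma 3.2.

Replacing $Z_1$ by $tZ_1$ with $t>0$ leaves $\mathcal G$ unchanged and replaces $\kappa$ by $t\kappa$. For small $t$, Lemma 3.3 shows that a large multiple of $\Re\big(e^{-\mathrm i\pi\theta}(tZ_1i^*+Z_2j^*)\big)$ satisfies hypothesis (2), where $\theta$ is the midpoint of $I$.

We obtain $\tau=(Z,\mathcal P)$ with $\mathcal P$ within $\delta$ of $\mathcal G$. In particular, $j^*$ changes phases by at most $\delta$. By Lemma 2.4, $\tau$ restricts to $\mathcal N$, and the restriction equals $\sigma_1$ by (B2).

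For uniqueness, let $\mathcal P$ have the stated properties and let $E\in\mathcal P(\phi)$. Adjunction gives $i^*E\in\mathcal P_1(\ge\phi)$ and $i^!E\in\mathcal P_1(\le\phi)$. So $\mathcal P$ is within $\delta$ of $\mathcal G$. Any two such slicings are within $2\delta<1$ of each other, and (B2) applies.

It remains to prove (3.1). An object $F\in\mathcal G(\phi)$ has $\tau$-phases within $\delta\le\kappa/2$ of $\phi$. By Lemma 3.3,
$$\|h^\tau_F-\mathbf m(F)s_\phi\|\le C\kappa\,\mathbf m(F).$$
Let $F_k$ be the $\mathcal G$-factors of $E$. Apply Lemma 2.2 to the induced filtrations of $E$, $i^*E$ and $j^*E$. This bounds the left side of (3.1) by $C\sqrt\kappa\sum\mathbf m(F_k)$. It also shows that $\sum\mathbf m(F_k)\le2m_\tau(E)$ when $\kappa$ is small. ∎

## 4. Admissible points

### 4.1. Splittings

**Definition 4.1** (Splittings). An *ordering* is a total order $\lambda$ on $T$ extending $\lhd$. A *splitting of type $\lambda$* is a semiorthogonal decomposition $\mathcal C=\langle\mathcal D^\lambda_v\rangle_{v\in T}$, in this order, such that each $\mathcal C_{\le v}$ is generated by the $\mathcal D_u^\lambda$ with $u\preceq v$.

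A splitting identifies $\mathcal D^\lambda_v$ with $\mathrm{gr}_v$. We write $\iota^\lambda_v:\mathrm{gr}_v\to\mathcal C$ and $p^\lambda_v:\mathcal C\to\mathrm{gr}_v$ for the inclusion and the projection. The functor $p^\mu_u\iota^\lambda_v$ is the identity when $u=v$, and vanishes unless $u\preceq v$.

Splittings are the decompositions underlying the complete coarsenings of [HLR, Def. 6.1]. Every ordering is realized by a contraction to a line with two levels.

The *standard* ordering $+$ puts $u$ before $v$ when $u\lhd v$ or $u\prec v$. The *costandard* ordering $-$ puts $u$ before $v$ when $u\lhd v$ or $v\prec u$. The functors $\iota^+_v$ and $\iota^-_v$ are the left and right adjoints of the quotient $\mathcal C_{\le v}\to\mathrm{gr}_v$.

**Lemma 4.2.** *A multi-scale decomposition is admissible if and only if it has standard and costandard splittings. In that case it has a unique splitting of every type.*

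*Proof.* Let $a\prec b$ be children of one vertex. Then $\mathcal C_{\le a}$ is generated by an initial segment of the standard factors of $\mathcal C_{\le b}$, and by a final segment of the costandard ones. So the existence of these two splittings implies admissibility.

Conversely, assume admissibility and choose a cut. For a horizontal cut, a splitting is a pair of splittings of the pieces, and induction applies.

For a vertical cut, apply Lemma 2.5 with index set $(T,\lambda)$ to the splittings of $\mathcal C_1$ and $\mathcal C_2$. The result restricts and descends to the given splittings, so it is a splitting. Any splitting of type $\lambda$ also restricts and descends to them, by induction. Semiorthogonality then gives $\mathcal D_v\subset\mathcal G(v)$ for all $v$, and hence equality. ∎

The existence statement in the next lemma is [HLR, Lemma 3.34]. We need the following explicit form.

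**Lemma 4.3.** *An admissible decomposition has a coarsening along every contraction $f:\Sigma\to\Sigma'$, and this coarsening is admissible. If $\mu$ is an ordering of the blocks and $\lambda$ refines it by an ordering of each block, then the categories $\mathcal D^\lambda_B$ form its splitting of type $\mu$.*

*Proof.* For a block $B$, let $\mathcal C'_{\le B}$ be generated by the $\mathcal D^\lambda_{B'}$ with $B'\preceq B$ in $\Sigma'$. The axioms follow from the last paragraph of §2.2. For semiorthogonality, suppose $B_1\lhd B_2$ and $B'_k\preceq B_k$ for $k=1,2$, and that neither $B_k'$ precedes both $B_1$ and $B_2$ for $\prec$. Then $B_1'\lhd B_2'$, which gives the required vanishing in the quotient.

Let $b'$ be a vertex of $\Sigma'$. Put $J=T_{f^\dagger b'}$, $I=\{u:u\prec f^\dagger b'\}$ and $I'=\{u:f(u)\prec b'\}\subset I$. We must show that
$$\mathcal D_{J\cup I'}/\mathcal D_{I'}\to\mathcal D_{J\cup I}/\mathcal D_I$$
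is an equivalence. If $u\in I\setminus I'$, then $\mathfrak p(f(u),b')$ is not real, so $u$ comes before all of $J$ or after all of $J$. The source is therefore the middle term of a semiorthogonal decomposition of $\mathcal D_{J\cup I}/\mathcal D_{I'}$ whose outer terms generate $\mathcal D_I/\mathcal D_{I'}$. This proves the equivalence.

By uniqueness of coarsenings, the result is independent of $\lambda$. It is admissible by Lemma 4.2. ∎

**Definition 4.4** (Admissible point). An augmented stability condition $\sigma$ is *admissible* if its decomposition is admissible and the following hold for all orderings $\lambda,\mu$.

- **(A0)** $\Lambda_{\mathbb Q}$ is the direct sum of the spans of the classes of the $\mathcal D^\lambda_v$.
- **(A1)** There is an $N$ such that $\operatorname{Hom}(\iota^\lambda_uS,\iota^\lambda_vS')=0$ for all semistable $S\in\mathrm{gr}_u$ and $S'\in\mathrm{gr}_v$ with $\phi_{\sigma_u}(S)>\phi_{\sigma_v}(S')+N$.
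- **(A2)** The functors $p^\mu_u\iota^\lambda_v$ are mass-bounded.

Condition (A1) is the Hom-vanishing that makes suitable lifts of the $\sigma_v$ strongly gluable. Thus (A1) and (A2) are the two conditions of [HLR, Def. 6.2]. Condition (A0) says that the complete coarsenings are themselves points of $\mathcal A\mathrm{Stab}(\mathcal C)$. It implies that $\iota^\lambda_v$ and $p^\lambda_v$ descend to the rational lattices.

The pieces of a cut inherit admissibility, as one sees by using orderings in which $T_1$ precedes $T_2$. Hence descendents inherit it too.

### 4.2. Iterated gluing

Fix an admissible $\sigma$. For $c\in\mathbb C^T$, put $\sigma^c_v=c_v\cdot\sigma_v$, and let $R(c)$ be the minimum of the numbers $\Re(c_v-c_u)$ for $u\prec v$ and $\Im(c_v-c_u)$ for $u\lhd v$. If $c\to\Sigma$, then $R(c)\to\infty$. Define
$$\mathbf h^{c,\lambda}_E=\sum_vh^{\sigma^c_v}_{p^\lambda_vE},\qquad\mathbf m^c(E)=\|\mathbf h^{c,+}_E\|,\qquad Z^c=\sum_ve^{c_v}Z_vp^+_v.$$

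The object $p^\mu_vE$ has a filtration whose factors are $p^\lambda_vE$ and the objects $p^\mu_v\iota^\lambda_xp^\lambda_xE$ with $v\prec x$. So (A2) and (2.3) give
$$\|\mathbf h^{c,\lambda}_E-\mathbf h^{c,\mu}_E\|\le Ke^{-R(c)}\,\|\mathbf h_E^{c,\lambda}\|.\tag{4.1}$$

We say that $\tau\in\operatorname{Stab}(\mathcal C)$ is *$\epsilon$-close to $c$* if, for some ordering $\lambda$,
$$\|h^\tau_E-\mathbf h^{c,\lambda}_E\|\le\epsilon\, m_\tau(E)\quad\text{for all }E.$$
By (4.1), the ordering is immaterial as $R(c)\to\infty$. By Lemma 2.3, moving $\tau$ and $c$ by a small distance $\eta$ increases $\epsilon$ by at most $C\eta$. From now on, $o(1)$ denotes a quantity that tends to zero uniformly in the objects involved.

**Proposition 4.5.** *For $R(c)$ large there is a stability condition $\mathrm{gl}(c)\in\operatorname{Stab}(\mathcal C)$ with central charge $Z^c$. It has the following properties, with $\epsilon\to0$ as $R(c)\to\infty$.*

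- **(G1)** *It is $\epsilon$-close to $c$.*
- **(G2)** *If $E$ is semistable of phase $\phi$, then for every $v$ the $\sigma^c_v$-phases of $p^+_vE$ are at least $\phi-\epsilon$, and those of $p^-_vE$ are at most $\phi+\epsilon$.*

*Proof.* If $|T|=1$, take $\sigma_v^c$. Otherwise fix a cut, and let $\rho_k=\mathrm{gl}(c|_{T_k})$ on $\mathcal C_k$.

*Horizontal cut.* Let $E_k$ be $\rho_k$-semistable of phase $\phi_k$. By (G2), $E_1$ is an iterated extension of objects $\iota^+_uS$ with $\phi_{\sigma_u}(S)\ge\phi_1-1-\Im c_u/\pi$. Likewise $E_2$ is an iterated extension of objects $\iota^-_vS'$ with $\phi_{\sigma_v}(S')\le\phi_2+1-\Im c_v/\pi$. Apply (A1) to the ordering that is standard on $T_1$ and costandard on $T_2$. For $R(c)$ large, it gives $\operatorname{Hom}(E_1,E_2)=0$ whenever $\phi_2\le\phi_1+1$.

It follows that $\mathcal P(\phi)=\mathcal P_{\rho_1}(\phi)\oplus\mathcal P_{\rho_2}(\phi)$ is a slicing, as in the strong gluing of [HLJR]. Indeed, filter $E$ by the HN factors of its component in $\mathcal C_2$, followed by those of its component in $\mathcal C_1$. Adjacent factors whose phases do not decrease form a split extension, so they can be interchanged. The profile of $E$ is thus the sum of the profiles of its components, and (G1) and (G2) follow by induction.

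*Vertical cut.* Let $\mathcal N=\mathcal C_1$. For $Y\in\mathcal C_2$, the object $j_*Y$ is filtered by the objects $\iota^-_vp^-_vY$ with $v\in T_2$. By (A2), (4.1), and (G1) for the pieces,
$$m_{\rho_1}(\Phi Y)\le2\sum_{u\in T_1}m_{\sigma^c_u}(p^+_uj_*Y)\le Ke^{-R(c)}m_{\rho_2}(Y).$$
Theorem 3.1 now defines $\mathrm{gl}(c)$, and (3.1) gives (G1).

For $u\in T_1$, the functors $p^+_u$ and $p^-_u$ factor through $i^*$ and $i^!$ respectively. For $v\in T_2$, both $p^\pm_v$ factor through $j^*$. If $E$ is semistable of phase $\phi$, then $i^*E$ has phases at least $\phi$, $i^!E$ has phases at most $\phi$, and $j^*E$ has phases within $\delta$ of $\phi$. So (G2) follows by induction.

In both cases the support property holds with respect to $\Lambda$, by (A0). ∎

### 4.3. Convergence to an admissible point

**Theorem 4.6.** *Let $\sigma$ be admissible, let $c^\alpha\to\Sigma$, and let $\tau_\alpha\in\operatorname{Stab}(\mathcal C)$. The following are equivalent.*

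1. *Conditions (C2)–(C4) hold.*
2. *$d(\tau_\alpha,\mathrm{gl}(c^\alpha))\to0$.*
3. *$\tau_\alpha$ is $o(1)$-close to $c^\alpha$.*

*Proof.* Conditions (2) and (3) are equivalent by (G1) and Lemma 2.3. We drop the index $\alpha$. Unless stated otherwise, objects of $\mathrm{gr}_v$ are measured with $\sigma^c_v$.

**Proof that (2) $\Rightarrow$ (1).** Here $\tau$ satisfies (G1) and (G2) with $\epsilon\to0$.

Let $J\subset T$ be a down-set for $\prec$, and let $v$ be maximal in $J$. On $\mathcal C_J=\mathcal D^+_J$ we have $p^+_vE\cong p^-_vE$. This functor therefore changes the phases of $\tau$-semistable objects by at most $\epsilon$, and its kernel is $\mathcal C_{J\setminus v}$. By Lemma 2.4 and descending induction on $J$, every $\mathcal C_J$ is closed under HN and Jordan–Hölder factors for $\tau$. In particular this holds for $\mathcal C_{\le v}$, and the quotient functor $\Pi:\mathcal C_{\le v}\to\mathrm{gr}_v$ changes phases by at most $\epsilon$.

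*Condition (C3).* Let $E\in\mathrm{gr}_v$ have extreme phases $a\le b$, and put $\tilde E=\iota^+_vE$. The object $\Pi(\tilde E_{>b+\epsilon})$ has phases greater than $b$. It is also an extension of $E$ by $\Pi(\tilde E_{\le b+\epsilon})[-1]$, and both of these have phases at most $b$. So it vanishes. Arguing likewise at $a$, we see that $E'=\tilde E_{[a-\epsilon,b+\epsilon]}$ lifts $E$.

Since $\Pi$ changes phases by at most $\epsilon$, the extreme phases of $E'$ are within $\epsilon$ of $a$ and $b$. By (G1),
$$(1-o(1))\,m(E)\le m_\tau(E')\le m_\tau(\tilde E)\le(1+o(1))\,m(E).$$

*Condition (C4).* Let $S\in\mathrm{gr}_v$ be stable of phase $\phi$, with lift $S'$ as above. The images of the $\tau$-stable factors of $S'$ filter $S$, and have phases within $2\epsilon$ of $\phi$. Their HN factors have total mass at most $2m(S)$. By the support property of $\sigma_v$, the classes of these HN factors lie in a finite set independent of $\alpha$. For small $\epsilon$ they must all have phase exactly $\phi$. Since $S$ is stable, exactly one $\tau$-stable factor of $S'$ has nonzero image, and it lifts $S$.

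*Condition (C2).* Translate so that $c_v=0$. For $u\prec v$ and fixed $t\in\mathbb R$, we then have $\Re c_u+t\Im c_u/\pi\to-\infty$, because $\mathfrak p(u,v)=1$.

Let $E\in\mathcal C_{\le v}$ be $\sigma$-semistable, with image of mass $a$ and phase $\phi$. By (G1), $\|h^\tau_E-as_\phi\|\to0$. By (2.1), $\mathrm dm_E$ converges weakly to the atom of size $a$ at $\phi$. It remains to show that each $m^t_\tau(E)$ is eventually bounded. Then integrals of continuous functions of at most exponential growth converge, which gives (C2).

Let $t>0$. The object $E$ is an iterated extension of finitely many fixed objects $\iota^-_uS$, with $u\preceq v$ and $S$ semistable. By (G1), $m_\tau(\iota^-_uS)\le2m(S)$. The top HN factor of $\iota^-_uS$ lies in $\mathcal C_{\le u}$, and by adjunction its image in $\mathrm{gr}_u$ maps nontrivially to $S$. So its phase is at most $\phi(S)+\epsilon$. Thus
$$m^t_\tau(\iota^-_uS)\le2e^{t\epsilon}\,e^{\Re c_u+t\Im c_u/\pi}\,m^t_{\sigma_u}(S),$$
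which is bounded. For $t<0$, use $\iota^+_u$ instead.

**Proof that (1) $\Rightarrow$ (2).** We first show, by induction along $\prec$, that
$$\|(h^\tau_{\iota^+_vS}-h_S)_+\|\le o(1)\,m(S)\quad\text{for semistable }S\in\mathrm{gr}_v,\tag{4.2}$$
where $(\cdot)_+$ is the positive part. By (C3), $S$ has a lift $S'$ with $\|h^\tau_{S'}-h_S\|\le o(1)m(S)$.

Consider the recollement of $\mathcal C_{\le v}$ with subcategory $\mathcal C_{<v}$. By the octahedral axiom, the cone of
$$i^!S'\oplus\iota^+_vS\to S'$$
is the cone of $i^!S'\to i^*S'$, namely $\Phi S=i^*\iota^-_vS$. Therefore
$$h^\tau_{\iota^+_vS}\le h^\tau_{S'}+h^\tau_{\Phi S[-1]}.$$
The inductive hypothesis gives $m_\tau\le2\mathbf m^c$ on $\mathcal C_{<v}$, and (A2) gives $\mathbf m^c(\Phi S)\le Ke^{-R(c)}m(S)$. This proves (4.2).

Next, (C2) gives $e^{-c_v}Z_\tau(\iota^+_vS)\to Z_v(S)$ for each fixed semistable $S$. By (A0), both sides are linear functions on $\Lambda_v$. By the support property of $\sigma_v$, the error is therefore $o(1)m_{\sigma_v}(S)$ uniformly in $S$.

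Put $\rho=\mathrm{gl}(c)$. Filter any $E$ by the objects $\iota^+_vS$, where $S$ runs over the HN factors of the $p^+_vE$. Using (2.3) and (G1), we get
$$\|(h^\tau_E-h^\rho_E)_+\|\le o(1)\,m_\rho(E),\qquad|Z_\tau(E)-Z^c(E)|\le o(1)\,m_\rho(E).$$
If $E$ is $\rho$-semistable, the second bound gives $m_\tau(E)\ge(1-o(1))m_\rho(E)$. Hence
$$\|h^\tau_E-h^\rho_E\|=2\|(h^\tau_E-h^\rho_E)_+\|+m_\rho(E)-m_\tau(E)\le o(1)\,m_\rho(E).$$
Lemma 2.2 extends this estimate to all $E$, and Lemma 2.3 gives $d(\tau,\rho)\to0$. ∎

## 5. Proof of the manifold-with-corners conjecture

Fix an admissible $\sigma$ and a stable basis $P_1,\dots,P_n$, and put $x_0=\ell(\sigma)$.

**Theorem 5.1.** *The map $\ell$ is a homeomorphism from an open neighborhood of $\sigma$ onto an open subset of $\mathcal A_n^{\mathbb R}$.*

The $P_i$ need not be stable near $\sigma$, so $\ell$ is not the logarithm of the central charge. We first build a chart from central charges, and then compare it with $\ell$.

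### 5.1. The central charge chart

For $w\in\mathbb C^n$, let $Z_w$ be the central charge with $Z_w(P_i)=e^{w_i}$. Choose an index $i_v$ with $v(i_v)=v$ for each $v$, and put $c(w)_v=w_{i_v}-\ell_{\sigma_v}(P_{i_v})$. For $V\subset\mathcal A_n^{\mathbb R}$, let $V^\circ\subset\mathbb C^n$ be the preimage of its interior part.

By Lemma 2.3, there is an absolute constant $0<\epsilon_0<1/4$ with the following property. For $R(c)$ large, any $\tau$ that is $\epsilon_0$-close to $c$ has $d(\tau,\mathrm{gl}(c))<1/2$.

**Lemma 5.2.** *There is an open neighborhood $V$ of $x_0$ such that, for each $w\in V^\circ$, there is a unique stability condition $G(w)$ with central charge $Z_w$ that is $\epsilon_0$-close to $c(w)$. It has the following properties.*

1. *$G(w)$ is $\epsilon_0/2$-close to $c(w)$ for the standard ordering.*
2. *$|\ell_{G(w)}(P_i)-w_i|<1$. Both this quantity and $\beta_{G(w)}(P_i)$ tend to $0$ as $w\to x_0$.*
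3. *If $w,w'\in V^\circ$ and $|w-w'|$ is below a fixed constant, then $\|Z_{w'}-Z_w\|_{G(w)}$ and $d(G(w),G(w'))$ are at most $K|w-w'|$.*

*In particular, $G$ is injective and $\mathbb C$-equivariant.*

*Proof.* Uniqueness follows from the choice of $\epsilon_0$ and (B2).

Let $S\in\mathrm{gr}_v$ be semistable. By (A0) and the support property, $[\iota^+_vS]=\sum a_i[P_i]$, where the sum is over $v(i)\preceq v$ and $\sum|a_i|\le Km_{\sigma_v}(S)$. So if $R(c)\ge0$, every $W\in\operatorname{Hom}(\Lambda,\mathbb C)$ satisfies
$$|W(E)|\le K\max_i|e^{-c_{v(i)}}W(P_i)|\;\mathbf m^c(E).\tag{5.1}$$

Take $c=c(w)$ and let $w\to x_0$. Both $e^{-c_{v(i)}}Z_w(P_i)$ and $e^{-c_{v(i)}}Z^c(P_i)$ tend to $Z_{v(i)}(P_i)$. By (5.1) and (G1), $\|Z_w-Z^c\|_{\mathrm{gl}(c)}\to0$. So (B3) produces $G(w)$ with $d(G(w),\mathrm{gl}(c))\to0$. After shrinking $V$, this gives (1), and Theorem 4.6 with (C2) gives (2).

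The first bound in (3) follows from (5.1). For the second, use (B3) to deform $G(w)$ to central charge $Z_{w'}$. The result is $\epsilon_0$-close to $c(w')$, so it equals $G(w')$.

Equivariance follows from uniqueness, and injectivity from (2). ∎

Apply the lemma to every descendent $\mathrm{gr}_b\,\sigma$, obtaining $V_b$ and $G_b$. By (M2), we can shrink $V$ so that, for every $x\in V$ with contraction $f$, the part of $x$ below any vertex $b'$ lies in $V_{f^\dagger b'}$.

For $x\in V$, define $G(x)$ as follows. Its decomposition is the coarsening along $f$ given by Lemma 4.3. Its stability condition at a block $B$ is $G_B(\xi_B)$, where $\xi_B=(\xi_i)$ represents the configuration of $x$ at $B$. The condition on lattices follows from (A0).

**Lemma 5.3.** *Each $G(x)$ is an admissible point.*

*Proof.* The decomposition is admissible by Lemma 4.3, which also describes its splittings. Conditions (A0) and (A2) follow from those for $\sigma$, because the mass for $G_B(\xi_B)$ is comparable to $\sum_{u\in B}m_{\sigma_u}\circ p^+_u$.

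For (A1), let a block $B$ come before a block $B'$. Refine the ordering of blocks by the standard ordering on $B$ and the costandard ordering on $B'$. Each $G_B(\xi_B)$ is at finite distance from a glued stability condition, so it satisfies (G2) with some finite constant. Hence a semistable object of phase $\phi$ in $\mathrm{gr}_B$ has standard components of phases at least $\phi-K$. A semistable object of phase $\phi'$ in $\mathrm{gr}_{B'}$ has costandard components of phases at most $\phi'+K$. Now apply (A1) for $\sigma$. ∎

**Lemma 5.4.** *Let $x\in V$ have line $\Sigma'$, and put $\sigma'=G(x)$. Suppose that $c'^\alpha\to\Sigma'$, and that $\tau_\alpha$ is $o(1)$-close to $c'^\alpha$ with respect to $\sigma'$. Then eventually $\tau_\alpha=G(w^\alpha)$, where*
$$w^\alpha_i=c'^\alpha_{B(i)}+\xi_i+o(1)$$
*and $B(i)$ is the block containing $v(i)$. The same holds for each descendent of $\sigma'$, with the corresponding $G_b$ in place of $G$.*

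*Proof.* The proof for descendents is identical, so we treat $\sigma'$.

Fix $i$ and put $B=B(i)$. The component of $P_i$ at a block $B'\ne B$ vanishes unless $B'$ contains some $u\prec v(i)$. In that case $\Re\,\mathfrak p(B',B)>0$, so $\Re(c'_B-c'_{B'})\to\infty$. By closeness and the second formula in (2.2),
$$e^{-c'_B}Z_{\tau_\alpha}(P_i)\to e^{\xi_i}.$$
So $Z_{\tau_\alpha}=Z_{w^\alpha}$ with $w^\alpha$ of the stated form. By (M3), $w^\alpha\to x$.

Each $G_B(\xi_B)$ is $\epsilon_0/2$-close to $c(\xi_B)$. Summing over the blocks and using Lemma 4.3, we find that $\tau_\alpha$ is $(\epsilon_0/2+o(1))$-close to $c(w^\alpha)$ with respect to $\sigma$. By the uniqueness in Lemma 5.2, $\tau_\alpha=G(w^\alpha)$. ∎

**Proposition 5.5.** *The map $G:V\to\mathcal A\mathrm{Stab}(\mathcal C)$ is a homeomorphism onto an open neighborhood of $\sigma$.*

*Proof.* The map $G$ is injective, since each $G_B$ is. Fix $x\in V$ and put $\sigma'=G(x)$. We may treat separately the finitely many subnets on which the contraction of trees is constant.

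*Continuity.* Let $x_\alpha\to x$. By Lemma 4.3 and uniqueness of coarsenings, $G(x_\alpha)$ eventually coarsens $\sigma'$. Consider a terminal vertex of $x_\alpha$, with configuration $w^\alpha$ and with corresponding vertex $b$ of $\Sigma$. By (M2), we can write $w^\alpha_i=c'^\alpha_{B(i)}+\xi_i+o(1)$, where $c'^\alpha$ converges to the line of the corresponding descendent of $\sigma'$.

That descendent is admissible, so Proposition 4.5 gives glued stability conditions $\mathrm{gl}'(c'^\alpha)$. By Lemma 5.4, they equal $G_b(\tilde w^\alpha)$ with $\tilde w^\alpha-w^\alpha\to0$. By Lemma 5.2(3),
$$d\big(G_b(w^\alpha),\mathrm{gl}'(c'^\alpha)\big)\to0.$$
By Theorem 4.6, $G_b(w^\alpha)$ converges to the descendent. The marked lines converge by (C2) and (M3). So (C5) gives $G(x_\alpha)\to\sigma'$.

*Openness.* Let $\tau_\alpha\to\sigma'$. By (C5), Theorem 4.6 and Lemma 5.4, the stability condition at each terminal vertex of $\tau_\alpha$ is eventually $G_b(w^\alpha)$. Moreover, the displacements of the $w_i^\alpha$ from the marked points of the chosen $\sigma'$-stable objects converge.

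Marking the line of $\tau_\alpha$ with these configurations gives points $x_\alpha$, and $x_\alpha\to x$ by (M3). Since $\tau_\alpha$ also coarsens $\sigma$, uniqueness of coarsenings gives $\tau_\alpha=G(x_\alpha)$. Thus the image of $G$ is open and $G^{-1}$ is continuous. ∎

### 5.2. Comparison with $\ell$

**Lemma 5.6.** *The function $e_i(w)=\ell_{G(w)}(P_i)-w_i$ is differentiable on $V^\circ$, and its derivative tends to $0$ as $w\to x_0$.*

*Proof.* Let $F_k$ be the HN factors of $P_i$ for $G(w)$, with phases $\phi_k$. Put $a_k=m(F_k)/m(P_i)$ and $\bar\phi=\phi(P_i)$.

Let $w'$ be near $w$, and put $\eta=|w'-w|$. By Lemma 5.2(3), the $G(w')$-phases of $F_k$ are within $K\eta$ of $\phi_k$. For small $\eta$, the HN filtration of $P_i$ for $G(w')$ is therefore the concatenation of those of the $F_k$. Also
$$\ell_{G(w')}(F_k)=z_k(w')+O(\eta^2),$$
where $z_k(w')$ is the holomorphic logarithm of $Z_{w'}(F_k)$ with $z_k(w)=\ell_{G(w)}(F_k)$. Up to $O(\eta^2)$, it follows that $e_i(w')$ equals
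$$\log\sum_k e^{\Re z_k}+\mathrm i\,\frac{\sum_k e^{\Re z_k}\Im z_k}{\sum_k e^{\Re z_k}}-\log\sum_k e^{z_k}.$$
So $e_i$ is differentiable at $w$. Writing $g=Z_w(P_i)e^{-\ell(P_i)}$, its derivative is
$$\sum_ka_k\big(1-g^{-1}e^{\mathrm i\pi(\phi_k-\bar\phi)}\big)\,\mathrm dz_k+\mathrm i\pi\sum_ka_k(\phi_k-\bar\phi)\,\Re\,\mathrm dz_k.$$
By Lemma 5.2(3), $|\mathrm dz_k|\le K|\mathrm dw|$. Put $\beta=\beta_{G(w)}(P_i)$, so that $|g-1|\le\beta$. The derivative then has norm at most $K\big(\frac{2\beta}{1-\beta}+\beta\big)$, which tends to $0$ by Lemma 5.2(2). ∎

*Proof of Theorem 5.1.* The continuous map $\ell\circ G$ preserves the underlying line and the distribution of the marked points. On the configuration at a block $B$ it is $w\mapsto w+e(w)$, where $e$ is the function of Lemma 5.6 for $\mathrm{gr}_B\,\sigma$.

Suppose that $\ell\circ G$ is not injective near $x_0$. Then for some block there are sequences $w\ne w'$, converging to the corresponding part of $x_0$, with $w+e(w)=w'+e(w')$. Since $e\to0$, we have $w-w'\to0$. By (M3), the whole segment between $w$ and $w'$ converges to the same limit. Lemma 5.6 and the mean value inequality then give $|w-w'|\le\frac12|w-w'|$, a contradiction.

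Thus near $x_0$, the map $\ell\circ G$ is a continuous injection of topological manifolds with boundary of the same dimension. It preserves both the boundary and the interior. By invariance of domain, applied to the doubles, it is open. Proposition 5.5 completes the proof. ∎

*Proof of Theorem B.* Openness follows from Lemma 5.3 and Proposition 5.5. To see that the charts $G$ are smoothly compatible, it suffices to compare $G$ with a chart centered at $\sigma'=G(x)$, defined by a stable basis $P'_j$ for $\sigma'$. Denote the two sets of coordinates by $w$ and $w'$.

For each $j$, choose a marked point $i=i(j)$ of $x$ on the same block $B$ as $P'_j$. We have $[P'_j]=\sum_k a_{jk}[P_k]$, where $k$ lies on $B$ or on a block that precedes $B$ for $\prec$ in $\Sigma$. In the interior,
$$w'_j=w_i+g_j,\qquad g_j=\log\sum_ka_{jk}e^{w_k-w_i}.$$
If $k$ is on $B$, then $w_k-w_i$ is smooth near $x$. Otherwise $w_k-w_i=z_{ik}/(t_1\cdots t_m)$ has real part at most $-1/(K|t_1\cdots t_m|)$ near $x$, so its exponential extends smoothly to the boundary. The sum is nonzero at $x$, and by Lemma 5.4 the branch of the logarithm is fixed near $x$. So $g_j$ is smooth.

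If $j$ and $k$ meet on level $m$, it follows that
$$(w'_k-w'_j)\,t_1\cdots t_m=z_{i(j)i(k)}+t_1\cdots t_m\,(g_k-g_j)$$
is smooth, and nonzero near $x$ when $m\ge1$. By (M1), each $t'_m/t_m$ is smooth and nowhere zero, and each $z'_{jk}$ is smooth. The inverse transition map has the same form, so it is smooth as well. ∎

## 6. The converse

### 6.1. Local compactness implies admissibility

Not every ordering need occur at generic points near $\sigma$. Call an ordering *nested* if every $T_b$ is an interval. Each nested ordering is realized by arbitrarily small perturbations of the configurations of $\Sigma$. The standard and costandard orderings are nested. We first show that nested orderings are enough.

**Lemma 6.1.** *Suppose that $\sigma$ has a splitting of every nested type, satisfying (A0) and (A1). Suppose also that $p^\mu_u\iota^\lambda_v$ is bounded for all nested $\lambda,\mu$. Then $\sigma$ is admissible.*

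*Proof.* By Lemma 4.2, the decomposition is admissible and all splittings exist.

Consider exact functors between $\mathcal C$, the pieces of a cut, and the categories $\mathrm{gr}_v$. Call such a functor $F$ *tame* if every $p^+_uF\iota^+_v$ is bounded and descends to the rational lattices. Every object is filtered by its standard components, so tame functors are closed under composition. They are also closed under shifts and cones. By hypothesis, $\iota^\lambda_v$ and $p^\lambda_v$ are tame for nested $\lambda$.

We show by induction on $|T|$ that they are tame for all $\lambda$. The pieces of a cut satisfy the hypotheses, since nested orderings of the pieces concatenate to nested orderings. This settles the case of a horizontal cut.

For a vertical cut, the functors $i^*,i^!,j^*,j_!$ and the inclusion of $\mathcal C_1$ are tame, because they are built from the standard and costandard splittings. By (2.4) and induction, the truncation functors of $\mathcal D^\lambda$ are tame. Hence so are the projectors $e_v=\iota^\lambda_vp^\lambda_v$. Therefore $\iota^\lambda_v=e_v\iota^+_v$ and $p^\lambda_v=p^+_ve_v$ are tame.

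Condition (A2) is now immediate. Condition (A0) holds because the $e_v$ act on $\Lambda_{\mathbb Q}$. Condition (A1) follows from the standard case, because the functors $p^+_u\iota^\lambda_v$ move phases by a bounded amount. ∎

**Proposition 6.2.** *Let $X$ be the closure of $\operatorname{Stab}(\mathcal C)/\mathbb C$ in $\mathcal A\mathrm{Stab}(\mathcal C)$. If $\sigma\in X$ has a compact neighborhood in $X$, then $\sigma$ is admissible.*

*Proof.* Choose a stable basis and put $x_0=\ell(\sigma)$. Since $X$ is Hausdorff, $\sigma$ has arbitrarily small compact neighborhoods $\mathcal K$. By (C2)–(C5), we may assume the following.

- (a) Every point of $\mathcal K$ coarsens $\sigma$.
- (b) On $\mathcal K^\circ=\mathcal K\cap\operatorname{Stab}(\mathcal C)/\mathbb C$, we have $|Z(P_i)e^{-\ell(P_i)}-1|<1/2$.
- (c) If $\sigma'\in\mathcal K$ has the same terminal vertices as $\sigma$, then the $P_i$ are $\sigma'$-stable, and suitable lifts of the $\sigma'_v$ are within distance $1/4$ of the $\sigma_v$.

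By (b), taking the logarithm of $Z(P_i)$ nearest to $\ell(P_i)$ defines a continuous map $L:\mathcal K^\circ\to\mathbb C^n/\mathbb C$, with $L-\ell$ bounded. It is a local homeomorphism on open subsets of $\operatorname{Stab}(\mathcal C)/\mathbb C$ contained in $\mathcal K^\circ$. Continuity of $\ell$ and (M3) give the following fact.

$(*)$ If $\tau_\alpha\in\mathcal K^\circ$ converges to $\sigma'$ and $L(\tau_\alpha)\to x$, then $\ell(\sigma')$ and $x$ have the same line and the same distribution of marked points.

**Step 1: if $L(\tau_\alpha)\to x_0$, then $\tau_\alpha\to\sigma$.** By compactness, we may assume that $\tau_\alpha\to\sigma'\in\mathcal K$. By $(*)$ and uniqueness of coarsenings, $\sigma'$ has the same decomposition as $\sigma$. By (c) and (C2), $L(\tau_\alpha)-\ell(\tau_\alpha)\to0$, so $\ell(\sigma')=x_0$. Thus $\sigma'_v$ and $\sigma_v$ have the same central charge after a small translation. By (c) and (B2), $\sigma'=\sigma$.

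**Step 2: a connected family.** By Step 1, there is an open neighborhood $V$ of $x_0$, with contractible interior part $V_{\rm int}$, such that $Y=L^{-1}(V_{\rm int})$ lies in the interior of $\mathcal K$. So $Y$ is open in $\operatorname{Stab}(\mathcal C)/\mathbb C$. It is nonempty because $\sigma\in X$.

The map $L:Y\to V_{\rm int}$ is proper, by $(*)$ and compactness of $\mathcal K$. It is also a local homeomorphism, so it is a covering and has a section $s$. The image of $s$ is connected. Hence lifts of all its points are at finite distance from a single stability condition $\rho$.

**Step 3: nested splittings.** Let $\lambda$ be nested. Perturb $x_0$ to a point $x\in V$ with the same tree, for which $\lhd$ is the total order $\lambda$. Choose $w_\alpha\to x$ in $V_{\rm int}$. After passing to a subnet, $s(w_\alpha)$ converges to some $\sigma^\lambda\in\mathcal K$.

By $(*)$, $\sigma^\lambda$ is a generic coarsening of $\sigma$. It provides a splitting of type $\lambda$ satisfying (A0). By (c), its stability conditions are at finite distance from the $\sigma_v$.

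At a generic point, lifts from $\mathrm{gr}_v$ are unique. So (C3) for $\sigma^\lambda$ says that each $\iota^\lambda_v$ is bounded for $s(w_\alpha)$, and hence for $\rho$. This gives (A1) for $\lambda$.

Consequently $\sigma^\lambda$ is admissible, since $\lambda$ is its only ordering. By Theorem 4.6, $s(w_\alpha)$ is eventually at finite distance from a stability condition glued from $\sigma^\lambda$. By (G1) and (G2), each $p^\lambda_v$ is then bounded for $\rho$.

Since $\rho$ is independent of $\lambda$, the functors $p^\mu_u\iota^\lambda_v$ are bounded for all nested $\lambda,\mu$. Lemma 6.1 completes the proof. ∎

*Proof of Theorem A.* Theorem 5.1 shows that (1) implies (2) for every stable basis. If (2) holds for some stable basis, then (3) follows, because $\mathcal A_n^{\mathbb R}$ is locally compact with dense interior and $\ell$ maps exactly the points of $\operatorname{Stab}(\mathcal C)/\mathbb C$ to the interior. Proposition 6.2 shows that (3) implies (1). ∎

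### 6.2. Examples

**Example 6.3** (Sharpness of Theorem 3.1). Let $\mathcal C$ be the derived category of the $A_2$ quiver, with simple objects $A,N$ and nonsplit extension $A\to B\to N$. Take $\mathcal N=\langle N\rangle$ and $S=j^*A$. Then $j_!S=A$, $j_*S=B$ and $\Phi S=N$. Give $S$ mass $1$ and phase $0$, and give $N$ mass $\kappa$ and phase $\psi\in(0,1]$.

If $\kappa<1$ and $\psi<1$, then $B$ is stable for the glued stability condition, with $Z(B)=1+\kappa e^{\mathrm i\pi\psi}$. For $\psi=\frac12+\delta$, its phase is exactly $\delta=\arcsin(\kappa)/\pi$. So $\delta$ cannot be lowered.

If $\kappa=\psi=1$, then $Z(B)=0$. In any stability condition with this central charge that extends $\sigma_1$, the object $B$ is not semistable, and its HN factors are $A$ and $N$. So $A$ has phase at least $2$, whereas $j^*A$ has phase $0$. The theorem therefore fails at $\kappa=1$.

**Example 6.4** (The lattice condition is needed). Let $\mathcal C$ be the derived category of three points, with simple objects $E_1,E_2,E_3$ of classes $(1,0),(0,1),(1,1)$ in $\Lambda=\mathbb Z^2$. Take $T=\{1\prec2\}$, $\mathcal C_{\le1}=\langle E_1\rangle$ and $\mathcal C_{\le2}=\mathcal C$. Let $\sigma_2$ give $E_2$ and $E_3$ the same phase.

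Both splittings have factors $\langle E_1\rangle$ and $\langle E_2,E_3\rangle$, which are completely orthogonal. So (A1) and (A2) hold. But the classes of the second factor span $\Lambda_{\mathbb Q}$, so (A0) fails. No generic point coarsens $\sigma$, and $\ell$ is not open at $\sigma$.

**Example 6.5** (No mass-Hom bound is required). Let $Y$ be a smooth projective variety, and let $\rho$ be any stability condition on $D^b(Y)$, with lattice $\Lambda_Y$. For instance, $\rho$ may be the stability condition of [Li], which has no mass-Hom bound.

Take $\mathcal C=D^b(Y\times\mathbb P^1)$, $\Lambda=\Lambda_Y\otimes K_0(\mathbb P^1)$ and $\mathcal N=D^b(Y)\boxtimes\mathcal O$. Identify $\mathcal C/\mathcal N$ with $D^b(Y)\boxtimes\mathcal O(1)$, and put $\rho$ on both $\mathcal N$ and $\mathcal C/\mathcal N$. The Euler sequence gives $\Phi S=S^{\oplus2}[1]$, so the resulting non-generic point is admissible. By Theorems A and B, it has a neighborhood that is a smooth manifold with boundary. This neighborhood joins the regions glued along $\langle\mathcal O,\mathcal O(1)\rangle$ and $\langle\mathcal O(-1),\mathcal O\rangle$.
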